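\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\emb}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\title{Embedding lens spaces by twisting the unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The embedding number of a 3-manifold is the least $m$ for which it embeds
smoothly in $\#_m S^2\times S^2$. Aceto, Golla, and Larson determined this
number for the lens spaces $L(n,1)$ with $n\le 19$, using a homotopy $K3$
surface built as a branched cover. We give a short proof of their theorem, in
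which that construction is replaced by four blow-ups on the unknot. The same
proof covers $21\le n\le 30$. We also revisit their homology spheres with large
embedding number, whose exact calculation assumes the 11/8-Conjecture, and show
without any conjecture that each positive integer is the embedding number of an
explicit rational homology sphere.
\end{abstract}

\maketitle

\section{Introduction}

Many closed orientable 3-manifolds fail to embed in $S^4$, but each of them
embeds smoothly once enough copies of $S^2\times S^2$ are added. Aceto, Golla,
and Larson~\cite{AGL} call the least number of copies needed for $Y$ its
\emph{embedding number}, written $\emb(Y)$. Kawauchi~\cite{Kaw} had earlier used
signatures of covering spaces to show that this number can be arbitrarily large,
with examples of positive first Betti number. For lens spaces the problem is a
smooth one: Edmonds~\cite{Edm} proved that four copies always suffice for a
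locally flat embedding.

The central computation of~\cite{AGL}, Theorem~4.14 of that paper, concerns
$L(n,1)$ for $n\le19$. It gives the first nine entries of Figure~\ref{table},
and also the values for even $n$ with a prescribed spin structure. The difficult
step is the inequality $\emb(L(19,1))\le4$. It is obtained there by constructing
a cobordism between the torus links $T_{2,19}$ and $T_{6,6}$, completing it to a
surface in $\CP^2$, and analyzing a handle decomposition of the branched double
cover. A separate theorem comparing consecutive values of $n$ then fills in the
table from the cases $n=2,12,19$.

\begin{figure}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c||c|c|c|c|c|}
\hline
$n$ &3&5&7&9&11&13&15&17&19&21&23&25&27&29\\
\hline
$\emb(L(n,1))$ &2&4&6&8&10&10&8&6&4&4&6&8&10&12\\
\hline
\end{tabular}
\caption{The odd cases of Theorem~\ref{main}.}\label{table}
\end{figure}

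In Section~\ref{lens} we prove this theorem directly (Theorem~\ref{main}). Four
blow-ups take the unknot through a trefoil, the figure-eight knot, and the other
trefoil, and return it to the unknot with its framing raised by $9+1+1+9=20$.
Framing $-19$ thus becomes framing $+1$, and one blow-down leaves an even
four-component surgery diagram for $L(19,1)$. The only calculation is an
identity between 3-braids. The lower bounds come from the theorems of Rokhlin
and Furuta, as in~\cite{AGL}, but one estimate treats every $n$, so no
comparison of consecutive values is needed.

The twists have a history. Ballinger~\cite[Theorem~4.2]{Bal} found a sphere of
square $9+1+9+1$ in $\#_4\CP^2$ by twisting from the stevedore knot to the
unknot, and he derived a homotopy $K3$ surface from it. Aceto, Castro, Miller,
Park, and Stipsicz~\cite[Section~2]{ACMPS}, building on his work, unknot the
figure-eight knot with two twists, and they draw the local move of our
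Lemma~\ref{twist}. Our sequence is their unknotting joined to its mirror image.
What we add is the use of a sequence with the unknot at \emph{both} ends. This
allows a blow-down within the diagram, by Kaplan's method~\cite{Kap}, and so
gives an embedding in the standard $\#_m S^2\times S^2$.

Section~\ref{general} collects the general tools, and Section~\ref{exact} turns
to large embedding numbers. There we give rational homology spheres with any
prescribed embedding number (Theorem~\ref{qhs}), without gauge theory or the
11/8-Conjecture. We also recover the conditional calculations
of~\cite[Section~5]{AGL} for $\Z/2\Z$-homology spheres and integral homology
spheres. For those we keep the original construction and the conjecture, and
shorten only the estimate. No result of~\cite{AGL} is assumed in our proofs.

\section{Preliminaries and general bounds}\label{general}

Manifolds are smooth and oriented, and embeddings are smooth. If $\s$ is a spin
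structure on $Y$, let $\emb(Y,\s)$ be the least $m$ such that $Y$ has an
embedding in $\#_m S^2\times S^2$ inducing $\s$. It is unchanged by reversing
the orientation of $Y$. When $H_1(Y)$ has odd order the spin structure is
unique, and $\emb(Y,\s)=\emb(Y)$.

We use three standard facts from Kirby calculus.
\begin{enumerate}
\item[(K1)] A $\pm1$ blow-up along an unknotted circle $C$ adds $C$ to the
diagram with framing $\pm1$. It puts a full twist, right-handed for $+1$, in the
strands passing through $C$, and changes the framing of each component $K$ by
$\pm\lk(C,K)^2$ \cite[Section~5.1]{GS}.
\item[(K2)] Spin structures on a surgered manifold correspond to characteristic
sublinks of the surgery link. The empty sublink corresponds to a spin structure
that extends over the 2-handlebody, and occurs exactly when all framings are
even. Under a blow-up the old components stay in or out of the sublink, and the
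new circle joins it exactly when its linking number with the sublink is even. A
blow-down just deletes the circle \cite[Section~5.7]{GS}.
\item[(K3)] If $V$ is obtained from $B^4$ by attaching $m$ even-framed
2-handles, then its double is $\#_m S^2\times S^2$ \cite[Corollary~5.1.6]{GS}.
Hence $\emb(\partial V,\s)\le m$ for the spin structure $\s$ induced by $V$.
\end{enumerate}

The obstruction is the following theorem. The definite case of its inequality is
due to Donaldson~\cite{Don}.

\begin{theorem}[Rokhlin~\cite{Rok}, Furuta~\cite{Fur}]\label{RF}
Let $Z$ be a closed connected spin $4$-manifold. Then $16$ divides $\sigma(Z)$,
and if $\sigma(Z)\ne0$ then $b_2(Z)\ge\frac54|\sigma(Z)|+2$.
\end{theorem}

We apply it through the gluing argument of~\cite{AGL}, in this form.

\begin{lemma}\label{glue}
Let $(Y,\s)$ be a spin rational homology sphere bounding a definite spin
$4$-manifold $W$ with $b_2(W)=N$, and put $m=\emb(Y,\s)$. Then some closed
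connected spin $4$-manifold $Z$ satisfies
\[
m\ge b_2(Z)-N \qquad\text{and}\qquad m\ge N-|\sigma(Z)|.
\]
\end{lemma}

\begin{proof}
The manifold $Y$ separates $\#_m S^2\times S^2$. By Mayer--Vietoris, the second
Betti numbers of the two sides add up to $2m$, so one side $X$ has
$b_2(X)\le m$. Orient $X$ so that $\partial X=\overline Y$, and let
$Z=W\cup_Y X$. The spin structures agree along $Y$, so $Z$ is spin. Moreover
$b_2(Z)=N+b_2(X)\le N+m$, and Novikov additivity gives
$|\sigma(Z)|\ge N-|\sigma(X)|\ge N-m$.
\end{proof}

\section{Lens spaces}\label{lens}

For $n\ge2$, present $L(n,1)$ as $-n$-surgery on an unknot $U$, and let $\s_n$
be the spin structure whose characteristic sublink is $U$. For odd $n$ there is
no other spin structure. For even $n$ the unrefined embedding number is $1$: it
is at most $1$ by (K3), and a rational homology sphere in $S^4$ has first
homology of the form $G\oplus G$~\cite{Han}. It therefore remains to compute
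$\emb(L(n,1),\s_n)$.

\begin{theorem}\label{main}
For $2\le n\le30$ with $n\ne20$,
\[
\emb(L(n,1),\s_n)=\min\{\,n-1,\ |n-20|+3\,\}.
\]
In particular, the value is $n-1$ for $2\le n\le12$, and $23-n$ for
$12\le n\le19$.
\end{theorem}

Call a blow-up \emph{odd} if its circle has odd linking number with the current
image of $U$. By (K2), odd blow-ups leave $U$ as the characteristic sublink of
$\s_n$. If they turn $U$ into an unknot with framing $\pm1$, then we can blow
$U$ down, and the characteristic sublink becomes empty. With (K3) this gives the
following rule.
\begin{equation}\label{rule}
\parbox{0.82\textwidth}{If $m$ odd blow-ups turn $U$ into a $\pm1$-framed
unknot, then $(L(n,1),\s_n)$ is the spin boundary of an even 2-handlebody with
$m$ 2-handles, and $\emb(L(n,1),\s_n)\le m$.}
\end{equation}

For a first application, do a $+1$ blow-up on a meridian of $U$, and then $n-2$
further $+1$ blow-ups, each at the clasp between $U$ and the newest circle.
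Listing $U$ first, we obtain the linear chains
\[
(-n),\quad (-n+1,1),\quad (-n+2,1,2),\quad\dots,\quad (-1,1,2,\dots,2).
\]
Blowing down $U$ leaves a chain of $n-1$ unknots with framing $2$. So $\s_n$
extends over this positive definite plumbing $W_n$, with $b_2(W_n)=n-1$, and
\begin{equation}\label{easy}
\emb(L(n,1),\s_n)\le n-1.
\end{equation}
The plumbing $P_n$ used in~\cite{AGL} to specify a spin structure is
$\overline{W_n}$. Thus the last sentence of Theorem~\ref{main} is exactly
\cite[Theorem~4.14]{AGL}.

To do better than~\eqref{easy} we need blow-ups with linking number $3$.

\begin{lemma}\label{twist}
Let $K$ be an oriented component of a framed link, and suppose a ball meets $K$
in two vertical strands. There is a $+1$ blow-up, along a circle $C$, whose
effect on the knot type of $K$ is to insert two right-handed full twists in
these strands. Here $|\lk(C,K)|=3$ if the strands run in the same direction, and
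$|\lk(C,K)|=1$ otherwise.
\end{lemma}

\begin{proof}
Let $\sigma_1,\sigma_2$ be the right-handed generators of the 3-strand braid
group. For a 3-braid $\beta$, let $[\beta]$ be the two-string tangle obtained by
joining the third top endpoint to the third bottom endpoint with an arc on the
right. A Reidemeister~I move shows that
$[\sigma_1^a\sigma_2^{\pm1}\sigma_1^b]$ is the 2-braid $\sigma_1^{a+b}$.

In particular, after putting a kink in the right-hand strand, we may draw the
two given strands as $[\sigma_2^{-1}]$. Let $C$ encircle the three strands of
the braid, but not the closing arc. The second and third of these both run in
the direction of the original right-hand strand, so $|\lk(C,K)|=2\pm1$ as
stated. By the braid relation, the full twist is
\[
(\sigma_1\sigma_2)^3=\sigma_1(\sigma_2\sigma_1\sigma_2)\sigma_1\sigma_2
=\sigma_1^2\sigma_2\sigma_1^2\sigma_2 .
\]
The blow-up therefore replaces $[\sigma_2^{-1}]$ by
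$[(\sigma_1\sigma_2)^3\sigma_2^{-1}]=[\sigma_1^2\sigma_2\sigma_1^2]$, which is
$\sigma_1^4$. Other components may pass through $C$, but they affect neither the
knot type of $K$ nor $\lk(C,K)$.
\end{proof}

\begin{lemma}\label{loop}
Four odd blow-ups turn an unknot with framing $f$ into an unknot with framing
$f+20$.
\end{lemma}

\begin{proof}
Regard $T_{2,q}$ as the closure of the 2-braid $\sigma_1^q$. Its two strands run
in the same direction, so Lemma~\ref{twist} takes $T_{2,q}$ to $T_{2,q+4}$ with
linking number $3$.

Let $J(a,b)$ be the boundary of the plumbing of two unknotted bands having $a$
and $b$ right-handed full twists. The two edges of a band run in opposite
directions, so Lemma~\ref{twist} raises either $a$ or $b$ by $2$ with linking
number $1$. The usual genus-one Seifert surfaces show that $J(-1,-1)$ is the
right-handed trefoil $T_{2,3}$, and that $J(1,1)$ is its mirror $T_{2,-3}$.

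We therefore have the sequence
\[
T_{2,-1}\xrightarrow{\ 3\ }T_{2,3}=J(-1,-1)\xrightarrow{\ 1\ }J(1,-1)
\xrightarrow{\ 1\ }J(1,1)=T_{2,-3}\xrightarrow{\ 3\ }T_{2,1},
\]
where each arrow is a $+1$ blow-up labelled by its linking number. Both ends are
unknots, and by (K1) the framing increases by $9+1+1+9=20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $m=\emb(L(n,1),\s_n)$. Lemma~\ref{loop} turns $U$ into an unknot with
framing $20-n\ne0$. A further $|n-20|-1$ blow-ups on meridians of $U$, of the
appropriate sign, bring the framing to $\pm1$. So~\eqref{rule} gives
$m\le|n-20|+3$. Together with~\eqref{easy}, this is the upper bound.

For the lower bound, apply Lemma~\ref{glue} to $W_n$, with $N=n-1$.
Theorem~\ref{RF} leaves three possibilities for $Z$.
\begin{itemize}
\item If $\sigma(Z)=0$, then $m\ge n-1$.
\item If $|\sigma(Z)|=16$, then $b_2(Z)\ge22$, so
$m\ge\max\{23-n,\,n-17\}=|n-20|+3$.
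\item If $|\sigma(Z)|\ge32$, then $b_2(Z)\ge42$, so $m\ge43-n$. This is at least
$|n-20|+3$ because $n\le30$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The four circles of Lemma~\ref{loop}, after $U$ is blown down, form an even
surgery link for $L(19,1)$. The existence of such a link is proved
in~\cite{AGL}, but the link is not determined there. Applying the lemma $k$
times gives $\emb(L(20k\pm1,1))\le4k$ for every $k\ge1$.
\end{remark}

\section{Exact values of large embedding numbers}\label{exact}

Rational homology spheres with large, exactly known embedding numbers can be
found using signatures alone. The method is that of Casson and Gordon~\cite{CG},
which was applied to embeddings in $S^4$ by Gilmer and Livingston~\cite{GL}, and
to the complexity of rational homology balls by Aceto, Golla, and
Lecuona~\cite{AGLe}.

We need two classical formulas. The double cover of $B^4$ branched over a
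pushed-in Seifert surface for $K$ has signature $\sigma(K)$~\cite{KT}. A double
cover $\widetilde Z$ of a closed 4-manifold $Z$, branched over a surface $F$,
has $\sigma(\widetilde Z)=2\sigma(Z)-\frac12F\cdot F$~\cite{Hir}.

\begin{theorem}\label{qhs}
Let $k\ge1$, and let $K$ be a knot with $|\sigma(K)|\ge6k$, for example
$T_{2,6k+1}$. Then the rational homology sphere $Y=\#_kS^3_2(K)$ has
$\emb(Y)=k$.
\end{theorem}

\begin{proof}
Let $T=T_1\natural\cdots\natural T_k$, where each $T_i$ is the trace of
$2$-surgery on $K$. Then $\partial T=Y$, and (K3) gives $\emb(Y)\le k$.

Suppose that $Y$ embeds in $\#_mS^2\times S^2$ with $m<k$. One side $X$ has
$b_2(X)<k$, and we orient it so that $\partial X=Y$. By Mayer--Vietoris,
$H_1(Y)\to H_1(X)$ is onto, so $H_1(X,Y)=0$. Write $\F=\Z/2\Z$ and
$r=\dim H_1(X;\F)\le k$. We have $b_1(X)=0$, and duality gives $H_3(X;\F)=0$ and
$b_3(X)=0$. Comparing Euler characteristics, we find
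\[
\dim H_2(X,Y;\F)=\dim H_2(X;\F)=b_2(X)+r.
\]
The sequence of the pair now gives $k=\dim H_1(Y;\F)\le b_2(X)+2r$, so $r>0$.
Hence $X$ has a connected double cover $\widetilde X$, and this cover is
nontrivial on $j\ge1$ of the summands of $Y$. The transfer sequence
$H_2(X;\F)\to H_2(\widetilde X;\F)\to H_2(X;\F)$ is exact, so
$b_2(\widetilde X)\le2(b_2(X)+r)<4k$. Therefore
\begin{equation}\label{small}
|\sigma(\widetilde X)-2\sigma(X)|<6k.
\end{equation}

We now compute this difference. In each of the $j$ corresponding pieces $T_i$,
cap a pushed-in Seifert surface with the core of the 2-handle. This gives a
surface $F_i$ of square $2$. The cover of $Y$ extends to a double cover
$\widetilde T$ of $T$ branched over the union $F$ of these surfaces.

Over such a piece, $\widetilde T$ is the branched double cover of $B^4$ with one
2-handle added. The new homology class is the lift of $F_i$, which has square
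$1$. It is orthogonal to the rational second homology of the cover of $B^4$,
because the deck transformation fixes the former and negates the latter. So this
piece contributes $\sigma(K)+1$ to the signature. Each remaining $T_i$ lifts to
two copies of itself and contributes $2$.

Applying the signature formula to the branched cover of $T\cup_Y\overline X$,
where $F\cdot F=2j$, we obtain
\[
j(\sigma(K)+1)+2(k-j)-\sigma(\widetilde X)=2(k-\sigma(X))-j.
\]
Thus $\sigma(\widetilde X)-2\sigma(X)=j\,\sigma(K)$,
contradicting~\eqref{small}.
\end{proof}

These examples have first homology of even order. For odd order, and in
particular for integral homology spheres, we return to Lemma~\ref{glue}. The
11/8-Conjecture is the assertion that $b_2(Z)\ge\frac{11}8|\sigma(Z)|$ for all
closed spin 4-manifolds $Z$.

\begin{proposition}\label{growth}
In the setting of Lemma~\ref{glue}, with $N\ge1$, we have $m\ge(N+8)/9$. If the
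$11/8$-Conjecture holds, then $m\ge3N/19$.
\end{proposition}

\begin{proof}
We may assume $m<N$, so that $\sigma(Z)\neq0$. Theorem~\ref{RF} gives
$N+m\ge\frac54(N-m)+2$, and the conjecture gives $N+m\ge\frac{11}8(N-m)$. Solve
each inequality for $m$.
\end{proof}

For instance, $\emb(L(n,1),\s_n)\ge(n+7)/9$ for all $n\ge2$, which is the growth
estimate of~\cite[Proposition~4.9]{AGL}. The next statement and its construction
are from~\cite[Section~5]{AGL}. We write $E_8$ and $A_6$ for the negative
definite root lattices, and $H$ for the hyperbolic plane.

\begin{proposition}
There are $\Z/2\Z$-homology spheres $Y_n$ and integral homology spheres $Z_n$
whose embedding numbers tend to infinity with $n$. If the $11/8$-Conjecture
holds, then $\emb(Y_n)=6n$ and $\emb(Z_n)=24n$.
\end{proposition}

\begin{proof}
The manifold $\#_kK3$ has intersection form $2kE_8\oplus3kH$, and a handle
decomposition without 1- or 3-handles \cite[Section~8.3]{GS}. Let $Q$ be an even
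negative definite matrix of rank $3k$, and write $Q=B+B^T$ with $B$ integral. If
$\{e_i,f_i\}$ is a hyperbolic basis of $3kH$, then the vectors
$e_i+\sum_jB_{ij}f_j$ have Gram matrix $Q$, and form a basis together with the
$f_i$.

After handle slides, the 0-handle and $19k$ of the 2-handles therefore form a
definite spin manifold $W$ with form $2kE_8\oplus Q$. Its boundary $Y$ has
$|H_1(Y)|=|\det Q|$. The complement of $W$, turned upside down, is an even
2-handlebody with $3k$ 2-handles, so $\emb(Y)\le3k$. When $\det Q$ is odd,
Proposition~\ref{growth} gives $\emb(Y)\ge(19k+8)/9$, and gives $\emb(Y)\ge3k$
under the conjecture.

For $Y_n$ take $k=2n$ and $Q=nA_6$, which has determinant $7^n$. For $Z_n$ take
$k=8n$ and $Q=3nE_8$.
\end{proof}

\end{document}
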